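\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\cstar}{\ensuremath{\mathrm C^\ast}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\JS}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\EE}{\mathfrak E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\wto}{\rightsquigarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

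\begin{document}

\title[Approximately inner flip without strict comparison]{\cstar-algebras with approximately inner flip and without strict comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enders, Schemaitat and Tikuisis listed the unital \cstar-algebras in the UCT class which have approximately inner flip and strict comparison. We show that strict comparison is not automatic. Every infinite-dimensional algebra $B$ on their list is of the form $A\otimes\JS$, where $A$ has asymptotically inner flip, fails strict comparison, and satisfies $A\otimes A\cong B\otimes B$. In particular, every strongly self-absorbing algebra in the UCT class has a tensor square root which is not $\JS$-stable. This answers two questions of Tikuisis. The K-theoretic characterization of approximately inner flip holds without any comparison hypothesis in the traceless case. In the tracial case it holds when $A\otimes A$ has strict comparison, and without this hypothesis it fails for every possible K-theory.
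\end{abstract}

\maketitle

\section{Introduction: the problem and results}

The characterization of \cstar-algebras with approximately inner flip, obtained by Tikuisis \cite{Ti} and corrected by Enders, Schemaitat and Tikuisis \cite{EST}, assumes strict comparison. To recall it, let $A$ be a separable unital \cstar-algebra in the UCT class, let $\sigma_{A,A}$ be the flip automorphism of $A\otimes A$, and consider the following conditions.
\begin{enumerate}
\item $\sigma_{A,A}$ is approximately inner.
\item $\sigma_{A,A}$ is asymptotically inner.
\item $A$ is simple and nuclear with at most one tracial state, and the pair $(K_0(A),K_1(A))$ is isomorphic to $(0,\Q_m/\Z)$ or $(\Q_n,\Q_m/\Z)$, for supernatural numbers $m\mid n$ with $m$ of infinite type.
\end{enumerate}
Here $\Q_n$ is the group of fractions whose denominators divide $n$, and $m=1$ is allowed. Suppose that $A$ has strict comparison and is infinite or quasidiagonal. By \cite[Theorem 1.3]{EST}, the three conditions are then equivalent, and they hold exactly when $A$ is Morita equivalent to $\C$ or to one of
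\begin{equation}\label{eq:list}
\mathcal E_{n,1,m},\qquad \mathcal E_{n,1,m}\otimes\mathcal O_\infty,\qquad \mathcal F_{1,m}.
\end{equation}
The algebra $\mathcal F_{1,m}$ is the unital UCT Kirchberg algebra with K-theory $(0,\Q_m/\Z)$. The algebra $\mathcal E_{n,1,m}$ is the unique unital, simple, separable, nuclear, $\JS$-stable UCT algebra with exactly one tracial state and $(K_0,[1],K_1)\cong(\Q_n,1,\Q_m/\Z)$; see \cite[Remark 2.1]{Ti} and \cite{MS2,TWW}.

Strongly self-absorbing algebras are $\JS$-stable \cite{Wi}, so one might hope that an approximately inner flip already forces strict comparison. Tikuisis asks in \cite[Question 2.4]{Ti} whether there is a (non-elementary) algebra with approximately inner flip which is not $\JS$-stable. He also asks whether there is an algebra $A$ which is not $\JS$-stable although $A\otimes A$ is strongly self-absorbing. To our knowledge both questions have remained open. We answer both affirmatively, and we determine what becomes of conditions (i) and (iii) without comparison.

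\begin{example}
Theorem \ref{thm:finite} with $m=n=1$ gives unital simple approximately subhomogeneous (ASH) algebras $A$ and $A'$, neither of them $\JS$-stable, with
\[
A\otimes\JS\cong A'\otimes\JS\cong\JS,\qquad A\otimes A\cong\JS,
\]
such that no finite tensor power of $A'$ is $\JS$-stable. Both satisfy (iii). The flip of $A$ is asymptotically inner, while the flip of $A'$ is not even approximately inner.
\end{example}

We begin with the positive statement. It is a short deduction from \cite{EST}; the work of this paper lies in the two theorems after it.

\begin{thm}\label{thm:char}
Let $A$ be a separable unital \cstar-algebra in the \textup{UCT} class. Assume that $A$ has no tracial state, or that $A\otimes A$ has strict comparison. Then \textup{(i)}, \textup{(ii)} and \textup{(iii)} are equivalent to each other and to
\begin{enumerate}\setcounter{enumi}{3}
\item $A\otimes\JS$ is Morita equivalent to one of the algebras in \eqref{eq:list}.
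\end{enumerate}
\end{thm}

In the next theorem, $\rc$ denotes the radius of comparison.

\begin{thm}\label{thm:finite}
Let $B=\mathcal E_{n,1,m}$, where $m$ is of infinite type and divides $n$.
\begin{itemize}
\item[\textup{(a)}] For every $c\in(0,\infty]$ there is a unital simple separable \textup{ASH} algebra $A$ with asymptotically inner flip such that
\[
A\otimes\JS\cong B,\qquad A\otimes A\cong B\otimes B,\qquad \rc(A)=c .
\]
\item[\textup{(b)}] For every $s\in\{1,2,\dots,\infty\}$ there is a unital simple separable \textup{ASH} algebra $A$ with $A\otimes\JS\cong B$ and the following property. For each integer $j\ge1$, the algebra $A^{\otimes j}$ is $\JS$-stable if and only if $j>s$, and it has approximately inner flip if and only if $2j>s$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:infinite}
Let $B$ be any unital Kirchberg algebra in the \textup{UCT} class. There is a unital, simple, separable, nuclear \textup{UCT} algebra $A$ which is not purely infinite, such that $A\otimes\JS\cong B$ and $A\otimes A\cong B\otimes B$. For $B=\mathcal O_\infty$, one can choose $A$ to be finite.
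\end{thm}

\begin{cor}\label{cor:main}
Let $B$ be a separable, unital, $\JS$-stable algebra in the \textup{UCT} class with approximately inner flip. Then there is a separable unital \textup{UCT} algebra $A$ with asymptotically inner flip and without strict comparison, such that $A\otimes\JS\cong B$ and $A\otimes A\cong B\otimes B$. If $B$ has a tracial state, there are continuum many such $A$, no two of them Morita equivalent.

In particular, every strongly self-absorbing algebra in the \textup{UCT} class is isomorphic to $A\otimes A$ for some $A$ which is not $\JS$-stable.
\end{cor}

Thus the list \eqref{eq:list} is incomplete, in each of its classes, once strict comparison is dropped. Theorem \ref{thm:finite}(b) with $s\ge2$ shows that (iii) does not imply (i) for any of the tracial invariants, so the hypothesis of Theorem \ref{thm:char} cannot be omitted. The finite algebra in Theorem \ref{thm:infinite} has approximately inner flip and no tracial state, so it is neither infinite nor quasidiagonal.

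One point remains open. We do not know whether (i) implies that $A\otimes A$ has strict comparison. Consequently we have not proved (i)$\Rightarrow$(ii) for all tracial $A$.

Our obstruction to comparison is Villadsen's Euler class, used with twisted point evaluations as in \cite{Vi}. The bundles which carry it normally create K-theory, and this destroys the flip. Elliott and Villadsen \cite{EV} and Toms \cite{To1} reduced the K-theory of such algebras with generalized mapping tori, and Toms \cite{To2,To3} found irregular algebras which share their invariant with regular ones. Robert and R{\o}rdam \cite{RR} showed that irregularity can survive tensor products. Here we must prescribe the K-theory, force a unique trace and control tensor powers all at once. We do this with mapping cylinders which are invisible to homotopy theory once tensor factors of dimension drop algebras are allowed.

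Theorem \ref{thm:infinite} combines two known ideas. One is Kumjian's use of Toeplitz--Pimsner algebras to prescribe K-theory \cite{Ku}. The other is R{\o}rdam's method of freezing and shifting coordinates \cite{R2}, further variants of which appear in \cite{Su,MZ}.

\subsection*{Conventions}
Tensor products are minimal. Outside Section \ref{sec:infinite}, homomorphisms are unital $^*$-homomorphisms and traces are tracial states. We write $\tr$ for the normalized trace of a matrix algebra, $\precsim$ for Cuntz subequivalence, and $d_\tau(a)=\lim_k\tau(a^{1/k})$. For a unital, exact, stably finite algebra $A$, the number $\rc(A)$ is the infimum of all $r\ge0$ such that $a\precsim b$ whenever $a,b\in M_\infty(A)_+$ satisfy $d_\tau(a)+r<d_\tau(b)$ for all traces $\tau$.

Let $A$ be unital, simple, separable, nuclear and infinite-dimensional. We use two standard facts.
\begin{itemize}
\item[(F1)] If $A$ has no trace, then it is not stably finite \cite{BH,Ha}. So $A\otimes A$ and $A\otimes\JS$ are purely infinite, and hence $\JS$-stable \cite[Theorems 4.1.10 and 7.2.6]{R1}.
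\item[(F2)] If $A$ has at most one trace, then $A$ is $\JS$-stable if and only if it has strict comparison \cite{R1,R3,MS1}.
\end{itemize}

A \emph{stratification} of a separable subhomogeneous algebra $R$ is a finite list of pairs $(d,r)$, together with a cover of the spectrum of $R$ by locally closed sets, one for each pair. The set belonging to $(d,r)$ must consist of $r$-dimensional representations and have covering dimension at most $d$. For an extension one joins the lists of the ideal and the quotient. For a tensor product one takes all pairs $(d+d',rr')$. For unital $R$ we use the following.
\begin{itemize}
\item[(F3)] By \cite[Theorem 2.16]{Ph}, $R$ has a recursive subhomogeneous decomposition in which a base space with matrix size $r$ has dimension at most the largest $d$ paired with $r$. Hence $\rc(R)\le\max d/(2r)$ by \cite[Theorem 5.1]{To3}. If $A=\varinjlim R_i$ is a simple unital limit of such algebras, then $\rc(A)\le\liminf\rc(R_i)$, and $\rc(A)=0$ exactly when $A$ has strict comparison \cite[Propositions 3.2.3 and 3.2.4]{BRTTW}.
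\item[(F4)] Let $d$ bound all dimensions in the list, and let $p,q\in M_\infty(R)$ be projections. If $\rank q-\rank p\ge d/2$ in every irreducible representation, then $p\precsim q$. If $[p]=[q]$ in $K_0(R)$ and $\rank p\ge d/2$ in every irreducible representation, then $p$ and $q$ are equivalent \cite[Section 4]{Ph}.
\end{itemize}

\section{Homotopy with dimension drop coefficients}\label{sec:weak}

In Sections \ref{sec:weak}--\ref{sec:system} all algebras are unital, separable and nuclear. Put
\[
Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q): f(0)\in M_p\otimes1,\ f(1)\in1\otimes M_q\}.
\]
Let $\EE$ be the class of finite tensor products of the algebras $Z_{p,p+1}$ with $p\ge2$, including the empty product $\C$. For $E\in\EE$ the inclusion $\C\to E$ is a KK-equivalence \cite{JS}. To \emph{enlarge} $E$ is to replace it by $E\otimes E_1$ with $E_1\in\EE$, composing maps into $E$ with $e\mapsto e\otimes1$. Enlarging by $Z_{P,P+1}$ raises each $d$ in a stratification by at most $1$ and multiplies each $r$ by at least $P$.

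A homotopy like the following one appears in Jiang's work \cite{Ji}. We include a proof.

\begin{lemma}\label{lem:halfflip}
For $E\in\EE$ there is a homotopy $\Theta_s\colon E\to E\otimes E$ with $\Theta_0(e)=e\otimes1$ and $\Theta_1(e)=1\otimes e$.
\end{lemma}

\begin{proof}
Homotopies can be tensored, so assume $E=Z_{p,q}$. View $E\otimes E$ as the algebra of continuous functions of $(x,y)\in[0,1]^2$ with values in $(M_p\otimes M_p)\otimes(M_q\otimes M_q)$ which satisfy the following boundary conditions. The value is trivial in the first $M_q$ when $x=0$, in the first $M_p$ when $x=1$, in the second $M_q$ when $y=0$, and in the second $M_p$ when $y=1$.

Choose homotopies $\alpha_a\colon M_p\to M_p\otimes M_p$ and $\beta_b\colon M_q\to M_q\otimes M_q$ from the first factor embedding to the second. For $t=(t_1,t_2,t_3,t_4)$ in the standard $3$-simplex, put
\[
\pi_t(f)=(\alpha_a\otimes\beta_b)\big(f(t_3+t_4)\big),\qquad a=\frac{t_2}{t_1+t_2},\quad b=\frac{t_4}{t_3+t_4}.
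\]
When a denominator vanishes, the boundary conditions on $f$ make the corresponding parameter irrelevant. So $\pi_t(f)$ is well defined and continuous in $t$. It is trivial in the first $M_p$, the second $M_p$, the first $M_q$ or the second $M_q$ when $t_1$, $t_2$, $t_3$ or $t_4$ vanishes, respectively. Therefore
\[
\Theta_s(f)(x,y)=\pi_{((1-s)(1-x),\,s(1-y),\,(1-s)x,\,sy)}(f)
\]
defines the required homotopy.
\end{proof}

\begin{defn}
Let $E,E'\in\EE$. Two homomorphisms $\varphi\colon D\to R\otimes E$ and $\varphi'\colon D\to R\otimes E'$ are \emph{equivalent} if there are $E''\in\EE$ and homomorphisms $\alpha\colon E\to E''$, $\alpha'\colon E'\to E''$ such that $(\id\otimes\alpha)\varphi$ and $(\id\otimes\alpha')\varphi'$ are homotopic. An equivalence class is a \emph{weak map} $D\wto R$. The composition of $\varphi\colon D\to R\otimes E$ with $\chi\colon R\to S\otimes E'$ is represented by $(\chi\otimes\id_E)\varphi$.
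\end{defn}

\begin{lemma}\label{lem:formal}
Weak maps form a category, on which K-theory is a functor. In this category the first factor embedding $R\to R\otimes E$ is invertible for $E\in\EE$. Moreover, taking components gives a bijection between weak maps into $R_1\oplus R_2$ and pairs of weak maps into $R_1$ and $R_2$.
\end{lemma}

\begin{proof}
For any $\alpha\colon E\to E'$, the map $e\mapsto\alpha(e)\otimes1$ is homotopic to $e\mapsto1\otimes e$ in $E'\otimes E$, by Lemma \ref{lem:halfflip}. So any two homomorphisms $E\to E'$ become homotopic after enlarging $E'$.

Suppose that two equivalences are witnessed in $E_1$ and $E_2$. In an enlargement of $E_1\otimes E_2$, any two of the witnessing maps with the same domain are homotopic. This proves transitivity. It also shows that two maps into a direct sum are equivalent if their components are. Any pair of components occurs, because they can be given a common coefficient algebra.

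The class of $(\chi\otimes\id)\varphi$ is unchanged if $\varphi$ or $\chi$ is moved by a homotopy or composed with some $\id\otimes\alpha$. Hence composition is well defined, and it is clearly associative. Weak maps act on K-theory because $R\to R\otimes E$ is a KK-equivalence.

Finally, $\id_{R\otimes E}$ represents a weak map $R\otimes E\wto R$. Its two compositions with the first factor embedding are represented by $r\mapsto r\otimes1$ and $r\otimes e\mapsto(r\otimes1)\otimes e$. Both are identities, the second by Lemma \ref{lem:halfflip}.
\end{proof}

From now on we identify $R\otimes E$ with $R$ in this category. For a homomorphism $\beta\colon B\to C\otimes E$ with $E\in\EE$, define the \emph{cylinder}
\[
D(\beta)=\{(f,b)\in C([0,1],C\otimes E)\oplus B: f(0)\in C\otimes1,\ f(1)=\beta(b)\}.
\]
Define $\varepsilon\colon D(\beta)\to B$ and $\rho\colon D(\beta)\to C$ by $\varepsilon(f,b)=b$ and $\rho(f,b)\otimes1=f(0)$. There is an exact sequence
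\begin{equation}\label{eq:cyl}
0\longrightarrow C_0((0,1),C\otimes E)\longrightarrow D(\beta)\xrightarrow{\ (\rho,\varepsilon)\ }C\oplus B\longrightarrow0 .
\end{equation}
So $D(\beta)$ has $C$ as a quotient. The next lemma says that $C$ nevertheless contributes nothing to its homotopy type.

\begin{lemma}\label{lem:cyl}
As weak maps, $\varepsilon$ is invertible and $\rho=\beta\circ\varepsilon$.
\end{lemma}

\begin{proof}
Evaluation of $f$ along $[0,1]$ is a homotopy from $\rho\otimes1$ to $\beta\varepsilon$, which gives the second claim.

The algebra $D(\beta)\otimes E$ consists of the pairs $(g,b)$ in $C([0,1],C\otimes E\otimes E)\oplus(B\otimes E)$ with $g(0)\in C\otimes1\otimes E$ and $g(1)=(\beta\otimes\id)(b)$. Define $\zeta\colon B\to D(\beta)\otimes E$ by
\[
\zeta(b)=\big(t\mapsto(\id_C\otimes\Theta_{1-t})(\beta(b)),\ b\otimes1\big).
\]
Then $(\varepsilon\otimes\id)\zeta(b)=b\otimes1$. For $(u,v)\in[0,1]^2$ with $v=0$ or $u=1$, put
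\[
H_{u,v}(f,b)=\big(t\mapsto(\id_C\otimes\Theta_{(1-t)u})(f(v+t(1-v))),\ b\otimes1\big).
\]
At $t=1$ the path has the value $\beta(b)\otimes1$. At $t=0$ it has the value $(\id\otimes\Theta_u)(f(v))$, which lies in $C\otimes1\otimes E$ because $v=0$ or $u=1$. So $H_{u,v}$ maps into $D(\beta)\otimes E$. These maps connect $H_{0,0}=\id\otimes1$ to $H_{1,1}=\zeta\varepsilon$.
\end{proof}

For a vector bundle $V$, let $\End(V)$ be the \cstar-algebra of its continuous endomorphisms.

\begin{lemma}\label{lem:divide}
Let $V$ be a nonzero vector bundle over a finite product $Y$ of $2$-spheres, and suppose that $[V]$ is divisible by $kl$ in $K^0(Y)$. Then every weak map $M_k\wto\End(V)$ factors through the first factor embedding $M_k\to M_k\otimes M_l$.
\end{lemma}

\begin{proof}
Take a representative $\mu\colon M_k\to\End(V)\otimes E$. Put
\[
R=\End(V)\otimes E\otimes Z_{P,P+1},\qquad e=\mu(e_{11})\otimes1\in R.
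\]
The group $K_0(R)\cong K^0(Y)$ is torsion-free and $k[e]=[V]$. So $[e]=lU$ for a class $U\in K^0(Y)$ of positive rank. In every irreducible representation of $R$, the rank of $U$ is at least $P$. The dimensions in the stratification of $R$ are bounded independently of $P$.

For large $P$, the first part of (F4) shows that $U$ is the class of a projection $f$. The second part shows that $e$ is equivalent to $f^{\oplus l}$. So $M_l$ embeds unitally in $eRe$, and $\mu\otimes1$ extends to $M_k\otimes M_l$.
\end{proof}

\section{Controlling traces along homotopies}

\begin{defn}
Let $\tau$ be a trace on $D$ and let $0<\lambda<1$. A homomorphism $\varphi\colon D\to R$ is \emph{$(\tau,\lambda)$-dominant} if $\omega\circ\varphi\ge\lambda\tau$, as positive functionals, for every trace $\omega$ on $R$.
\end{defn}

Dominance is preserved by composing with any homomorphism out of $R$. If $R$ is subhomogeneous, it suffices to test it on the normalized traces of irreducible representations, since these are the extreme traces.

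Let $\Gamma_p=\{f\in C([0,1],M_p):f(0)\in\C1\}$. The next lemma uses the standard order zero map into a dimension drop algebra; cf.\ \cite{RW}.

\begin{lemma}\label{lem:cone}
For all $p$ and $\lambda<1$ there are $E\in\EE$ and a $(\tr\circ\ev_1,\lambda)$-dominant homomorphism $\gamma\colon\Gamma_p\to E$.
\end{lemma}

\begin{proof}
Choose a multiple $P\ge2$ of $p$ with $P/(P+1)\ge\lambda$, and regard $\Gamma_p$ as a subalgebra of $\Gamma_P$. Let $e\in M_{P+1}$ be the last diagonal matrix unit. Choose a path of unitaries $(v_t)_{t\in[1/2,1]}$ in $M_P\otimes M_{P+1}$ from $1$ to the unitary which flips $\C^P\otimes\C^P$ and fixes its orthogonal complement. Put
\[
\gamma(f)(t)=\begin{cases}f(1)\otimes(1-e)+f(1-2t)\otimes e,&t\le1/2,\\ v_t\,\gamma(f)(1/2)\,v_t^*,&t\ge1/2.\end{cases}
\]
The values at $0$ and $1$ are $f(1)\otimes1$ and $1\otimes(f(1)\oplus f(0))$, with $f(0)$ read as a scalar. So $\gamma$ maps into $Z_{P,P+1}$. For $f\ge0$ and every $t$ we have $\tr(\gamma(f)(t))\ge\frac P{P+1}\tr(f(1))$.
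\end{proof}

\begin{lemma}\label{lem:path}
Let $\varphi_0,\varphi_1\colon D\to R$ be homotopic and $(\tau,\lambda)$-dominant. Then, for some $E\in\EE$, the maps $\varphi_0\otimes1$ and $\varphi_1\otimes1$ are homotopic through $(\tau,\lambda^2)$-dominant maps $D\to R\otimes E$.
\end{lemma}

\begin{proof}
Choose $p$ and $\lambda'<1$ with $\lambda'(1-1/p)\ge\lambda$, and take $\gamma\colon\Gamma_p\to E$ from Lemma \ref{lem:cone} for $\lambda'$. Functional calculus for the image of $u\mapsto u\cdot\diag(1/p,2/p,\dots,1)$ gives a homomorphism $C([0,1])\to E$. Put $\delta=1/(2p)$. Every trace on $E$ induces a measure on $[0,1]$ which gives mass at least $\lambda$ to the complement of any interval of length $\delta$.

Let $(\varphi_s)$ be the given homotopy, and put
\[
g_t(u)=\min\big\{1,\max\{0,(t(1+\delta)-u)/\delta\}\big\}.
\]
Then $g_0=0$ and $g_1=1$. Each $g_t$ takes only the values $0$ and $1$ outside an interval of length $\delta$. Let $\Phi_t(d)$ be the image of the function $u\mapsto\varphi_{g_t(u)}(d)$ under $R\otimes C([0,1])\to R\otimes E$. This is a homotopy from $\varphi_0\otimes1$ to $\varphi_1\otimes1$.

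Pull back a trace $\omega$ on $R\otimes E$ to $C([0,1],R)$, and restrict it to the Borel sets $\{g_t=0\}$ and $\{g_t=1\}$. We obtain positive tracial functionals $\omega_0,\omega_1$ on $R$ of total mass at least $\lambda$. Hence $\omega\Phi_t\ge\omega_0\varphi_0+\omega_1\varphi_1\ge\lambda^2\tau$.
\end{proof}

\begin{lemma}\label{lem:rep}
Let $\pi\colon D\wto M_k$ be a weak map. Let $\psi\colon D\to M_p$ be a homomorphism which, as a weak map, factors through $\pi$. Then $\pi$ has a $(\tr\circ\psi,\lambda)$-dominant representative for every $\lambda<1$.
\end{lemma}

\begin{proof}
Write $\psi=\mu\circ\pi$. The two factor embeddings $M_k\to M_k\otimes M_k$ are homotopic. Composing them with $\id\otimes\mu$ shows that $\pi\otimes1_p=1_k\otimes\psi$ as weak maps into $M_k\otimes M_p$. So there are a representative $\tilde\pi\colon D\to M_k\otimes E$ of $\pi$ and a homotopy in $M_k\otimes E\otimes M_p$ from $\tilde\pi\otimes1_p$ to $1\otimes1\otimes\psi$. This homotopy is a homomorphism
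\[
\Psi\colon D\to M_k\otimes E\otimes\Gamma_p .
\]

Let $\gamma\colon\Gamma_p\to E'$ be as in Lemma \ref{lem:cone}. The identity of $\Gamma_p$ is homotopic to $f\mapsto f(0)$, so $(\id\otimes\gamma)\Psi$ represents $\pi$. A trace on $M_k\otimes E\otimes E'$ pulls back to a trace on $M_k\otimes E\otimes\Gamma_p$ which gives mass at least $\lambda$ to the fibre at $1$. In that fibre $\Psi$ equals $1\otimes1\otimes\psi$. This proves dominance.
\end{proof}

\section{The inductive systems}\label{sec:system}

Fix supernatural numbers $m\mid n$ with $m$ of infinite type. Given positive integers $N_1,N_2,\dots$, let
\[
Y_i=(S^2)^{N_1}\times\dots\times(S^2)^{N_i},
\]
and let $Y_0$ be a point. Let $L_u$ be the external tensor product of the Hopf bundles on the $u$-th block, and put $x_u=c_1(L_u)$. We use the same symbols for their pull-backs to $Y_i$, for $i\ge u$. The class $x_u$ is a sum of $N_u$ independent generators of square zero, so $x_u^{N_u}\ne0$ in rational cohomology.

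\begin{prop}\label{prop:system}
Let $f_1,f_2,\dots$ be functions from the positive integers to the positive integers. There are integers $1=r_0<r_1<\cdots$ and, with $N_i=f_i(r_i)$, the following objects: vector bundles $V_i$ of rank $r_i$ over $Y_i$, an inductive system $(D_i,\varphi_i)_{i\ge0}$ of subhomogeneous algebras, and homomorphisms $\rho_i\colon D_i\to C_i:=\End(V_i)$. They have these properties.
\begin{enumerate}
\item The limit $A$ is simple, has a unique trace $\tau$, and satisfies
\[
(K_0(A),[1],K_1(A))\cong(\Q_n,1,\Q_m/\Z).
\]
\item For $i\ge1$ we have $r_i\ge i(i+\dim Y_{i-1})$. The algebra $D_i$ has a stratification consisting of $(\dim Y_i,r_i)$ and of pairs $(d,r)$ with $r\ge i(d+\dim Y_i)$.
\item There are maps $g_i\colon Y_{i+1}\to Y_i$, line bundles $\Lambda_{i+1}$ over $Y_{i+1}$, and representations $\chi_i$ of $D_i$ on $\C^{r_{i+1}-r_i}$ such that
\[
V_{i+1}=g_i^*V_i\oplus(\C^{r_{i+1}-r_i}\otimes\Lambda_{i+1}),\qquad \rho_{i+1}\varphi_i=g_i^*\rho_i\oplus(\chi_i\otimes1).
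\]
The class $g_i^*x_u$ is a positive multiple of $x_u$ for $u\le i$, and $c_1(\Lambda_{i+1})$ is a positive multiple of $x_{i+1}$.
\item For $i\ge1$ there are positive contractions $h_i\in D_i$ with $\tau(h_i)\to1$, such that the following holds. For every vector bundle $\eta$ over $Y_i$ there is a positive contraction $a_\eta\in M_\infty(D_i)$ such that $\rho_i(a_\eta)$ is the projection onto a copy of $\eta$, and
\[
d_\omega(a_\eta)=\frac{\rank\eta}{r_i}\,d_\omega(h_i)\qquad\text{for all traces $\omega$ on $D_i$.}
\]
\end{enumerate}
\end{prop}

\begin{proof}
We first fix a model for the K-theory. If $m=1$, let every $X_i$ be a point. Otherwise let $X_0$ be a point, choose integers $m_1\mid m_2\mid\cdots$ with least common multiple $m$, and let $X_i=S^2\cup_{m_i}e^3$ for $i\ge1$. For $i\ge1$ let $\nu_i\colon X_{i+1}\to X_i$ extend the identity of $S^2$; it has degree $m_{i+1}/m_i$ on the top cell. Maps to a point are also denoted by $\nu_i$. Choose base points $*$ preserved by all $\nu_i$. The spaces $X_i$ are path connected, $K^0(X_i)=\Z$, and $\varinjlim K^1(X_i)=\Q_m/\Z$.

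We shall choose integers $1=k_0\mid k_1\mid\cdots$ with least common multiple $n$. Put $B_i=M_{k_i}\otimes C(X_i)$, and define
\[
\iota_i\colon B_i\to B_{i+1},\qquad\iota_i(f)=\diag\big(f\circ\nu_i,f(*),\dots,f(*)\big).
\]
Then $\varinjlim B_i$ has the K-theory required in (i).

Along with $D_i$ we construct an invertible weak map $\varepsilon_i\colon D_i\wto B_i$. Put $\pi_i=\ev_*\circ\varepsilon_i\colon D_i\wto M_{k_i}$. Call a homomorphism out of $D_i$ \emph{flat} if, as a weak map, it factors through $\pi_i$. Flatness is preserved by homotopy and by composition with further homomorphisms. By Lemma \ref{lem:formal} it is also preserved by finite direct sums. Our inductive hypothesis is that $\rho_i$ and all finite-dimensional representations of $D_i$ are flat.

Start with $D_0=C_0=B_0=\C$. For $i\ge1$, the algebra $D_i$ will be a cylinder with $\rho=\rho_i$, and we put $h_i=(t\mapsto(1-t)1,\,0)$. Once $D_i$ has been constructed, fix a dense sequence $(d_{i,v})_v$ in its positive cone.

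Suppose that stage $i$ is complete, and put $\lambda=\lambda_i=1-1/(i+2)$.

\emph{Step 1: a trace.} Let $F_i$ consist of the nonzero elements among the images in $D_i$ of $(d_{i',v}-1/2)_+$, for $i',v\le i$. Let $\psi_0$ be $\rho_i$ followed by a point evaluation. Choose a representation $\psi\colon D_i\to M_p$ which kills no element of $F_i$. If $i\ge1$, add enough copies of $\psi_0$ to ensure that $\tr\,\psi(h_i)\ge\lambda$. Put $\tau_i=\tr\circ\psi$.

Choose $k_{i+1}=lk_i$ dividing $n$, so that the sequence $(k_i)$ will exhaust $n$. If $m\ne1$, then $n$ is infinite, and we also require $1-1/l\ge\lambda$.

\emph{Step 2: the bundle.} Let $w$ be a positive multiple of $k_{i+1}$, and put
\[
\chi_i=\psi^{\oplus w}\oplus\psi_0^{\oplus(k_{i+1}-1)},\qquad r_{i+1}=k_{i+1}r_i+wp .
\]
Take $w$ so large that $wp\ge\lambda r_{i+1}$ and $r_{i+1}\ge(i+1)(i+1+\dim Y_i)$. This determines $N_{i+1}$ and $Y_{i+1}$.

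Let $G\colon Y_{i+1}\to Y_{i+1}$ be a product of maps of degree $k_{i+1}$, one on each sphere. Let $g_i$ be $G$ followed by the projection onto $Y_i$, and let $\Lambda_{i+1}=G^*L_{i+1}$. Define $V_{i+1}$ as in (iii), and put
\[
\rho'=g_i^*\rho_i\oplus(\chi_i\otimes1)\colon D_i\to C_{i+1}.
\]
This map is flat and $(\tau_i,\lambda)$-dominant.

The bundle $V_{i+1}$ is a pull-back along $G$. The map $G^*$ sends reduced K-theory into $k_{i+1}K^0(Y_{i+1})$, and $k_{i+1}$ divides $r_{i+1}$. So $k_{i+1}$ divides $[V_{i+1}]$. By flatness and Lemma \ref{lem:divide}, there is a homomorphism $\mu\colon M_{k_{i+1}}\to C_{i+1}\otimes E''$ such that
\begin{equation}\label{eq:factor}
\rho'=\mu\circ\ev_*\circ\iota_i\circ\varepsilon_i\qquad\text{as weak maps.}
\end{equation}
Here we used that $\ev_*\circ\iota_i$ is the sum of $l$ copies of $\ev_*$.

\emph{Step 3: the base of the cylinder.} Since $\psi$ is flat, Lemma \ref{lem:rep} gives a $(\tau_i,\lambda)$-dominant representative $\kappa_1\colon D_i\to M_{k_i}\otimes E'$ of $\pi_i$. We view it as a map into the constant functions in $M_{k_i}\otimes C(X_{i+1})\otimes E'$. After enlarging $E'$, let $\kappa_0$ be a representative of $\nu_i^*\circ\varepsilon_i$ with values in the same algebra. If $m=1$, this weak map is $\pi_i$, and we take $\kappa_0=\kappa_1$. In both cases
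\[
\kappa=\diag(\kappa_0,\kappa_1,\dots,\kappa_1)\colon D_i\to B':=B_{i+1}\otimes E'
\]
represents $\iota_i\circ\varepsilon_i$ and is $(\tau_i,\lambda^2)$-dominant. Enlarge $E'$ further, so that all pairs in the stratification of $B'$ satisfy
\begin{equation}\label{eq:strata}
r\ge(i+1)(d+\dim Y_{i+1}).
\end{equation}

\emph{Step 4: the cylinder.} By \eqref{eq:factor}, there is a homomorphism $\alpha\colon E''\otimes E'\to E$ with the following property. If
\[
\beta=(\id\otimes\alpha)\circ\big((\mu\circ\ev_*)\otimes\id_{E'}\big)\colon B'\to C_{i+1}\otimes E,
\]
then $\rho'\otimes1$ is homotopic to $\beta\kappa$. Both maps are $(\tau_i,\lambda^2)$-dominant. After enlarging $E$, Lemma \ref{lem:path} joins them by a path $(\Phi_t)$ of $(\tau_i,\lambda^4)$-dominant maps. Enlarge $E$ again, so that the stratification of $C_0((0,1),C_{i+1}\otimes E)$ satisfies \eqref{eq:strata}. Put
\[
D_{i+1}=D(\beta),\qquad\varphi_i(d)=\big(t\mapsto\Phi_t(d),\ \kappa(d)\big).
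\]
Let $\rho_{i+1}$ and $\varepsilon_{i+1}$ be the maps $\rho$ and $\varepsilon$ of this cylinder, with $B'$ identified with $B_{i+1}$.

By Lemma \ref{lem:cyl}, $\varepsilon_{i+1}$ is invertible and $\rho_{i+1}=\mu\circ\pi_{i+1}$ is flat. Every irreducible representation of $D_{i+1}$ factors through $\rho_{i+1}$, through evaluation at some $t\in(0,1)$, or through $(\ev_x\otimes\id_{E'})\varepsilon$ for some $x\in X_{i+1}$. Maps of the second kind are homotopic to $\rho_{i+1}\otimes1$. Maps of the third kind are homotopic to $(\ev_*\otimes\id_{E'})\varepsilon$. So all of them are flat, and the induction continues. The same list shows that
\begin{equation}\label{eq:dominant}
\varphi_i\ \text{is $(\tau_i,\lambda_i^4)$-dominant.}
\end{equation}

\emph{Verification.} Property (iii) holds by construction. Property (ii) follows from the choice of $w$, \eqref{eq:cyl} and \eqref{eq:strata}. Since $\varepsilon_{i+1}\circ\varphi_i=\iota_i\circ\varepsilon_i$ as weak maps, $A$ has the same K-theory and unit class as $\varinjlim B_i$.

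The algebra $A$ has a trace, because each $D_i$ does. By \eqref{eq:dominant}, the pull-backs to $D_i$ of any two traces on $A$ differ in norm by at most $2(1-\lambda_i^4)$. So the trace is unique. Moreover $\tau(h_i)\ge\lambda_i^5$.

Let $J$ be a nonzero ideal of $A$, and let $a\in J$ be positive of norm one. Choose $d=d_{i',v}$ whose image is within $1/4$ of $a$. The image of $(d-1/2)_+$ in $A$ is nonzero and lies in $J$. For large $i$, its image in $D_i$ belongs to $F_i$, so $\tau_i$ is positive on it. By \eqref{eq:dominant}, its image in $D_{i+1}$ is nonzero in every irreducible representation, and hence full. Thus $J=A$.

For (iv), embed $\eta$ in $V_i^{\oplus M}$ for some $M$, and let $p_\eta\in M_M(C_i)$ be the projection onto it. Put $a_\eta=(t\mapsto(1-t)p_\eta\otimes1,\,0)$. The identity
\[
\omega(a_\eta^{1/k})=\frac{\rank\eta}{r_i}\,\omega(h_i^{1/k})
\]
holds for the trace of each irreducible representation, and therefore for all traces. Let $k\to\infty$.
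\end{proof}

\section{The Euler class obstruction}

\begin{lemma}\label{lem:euler}
Let $P=\prod_\alpha P_\alpha$ be a product of finite complexes, indexed by a finite totally ordered set. Let $x_\alpha\in H^2(P_\alpha;\Q)$ satisfy $x_\alpha^{N_\alpha}\ne0$, where $N_\alpha\geq 1$. Let $\Xi,\Lambda_1,\dots,\Lambda_t$ be line bundles over $P$ such that each $c_1(\Lambda_v)-c_1(\Xi)$ is a nonzero linear combination of the $x_\alpha$. Call the largest $\alpha$ occurring in it the \emph{leading index} of $\Lambda_v$. If each $\alpha$ is the leading index of at most $N_\alpha$ of the bundles $\Lambda_v$, then $\Xi$ does not embed in $\bigoplus_v\Lambda_v$.
\end{lemma}

\begin{proof}
An embedding gives a nowhere vanishing section of $\bigoplus_v\Lambda_v\otimes\Xi^{-1}$. Its Euler class $\prod_v(c_1(\Lambda_v)-c_1(\Xi))$ would then vanish.

Expand this product as a polynomial in the $x_\alpha$. Its lexicographically largest monomial has a nonzero coefficient, and is the product of the leading variables of the factors. By hypothesis, this monomial is nonzero in cohomology. By the K\"unneth theorem, the monomials which are nonzero in cohomology are linearly independent. So the Euler class does not vanish.
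\end{proof}

For the rest of this section, $A$ is an algebra given by Proposition \ref{prop:system}, and $\theta$ is the trivial line bundle.

\begin{lemma}\label{lem:lower}
Let $i,j,R$ be positive integers such that
\[
(Rr_u/r_i)^j\le N_u\qquad\text{for all }u\ge i.
\]
For $1\le v\le j$, let $(\xi_v,\eta_v)$ be one of the pairs $(\theta,L_i)$ and $(L_i,\theta)$ of bundles over $Y_i$. Put
\[
a=a_{\xi_1}\otimes\dots\otimes a_{\xi_j},\qquad b=a_{\eta_1^{\oplus R}}\otimes\dots\otimes a_{\eta_j^{\oplus R}} .
\]
Then $a\not\precsim b$ in $M_\infty(A^{\otimes j})$.
\end{lemma}

\begin{proof}
Otherwise $(a-1/2)_+\precsim b$ holds over $D_t^{\otimes j}$ for some $t\ge i$. We apply $\rho_t^{\otimes j}$ to this relation.

Iterating Proposition \ref{prop:system}(iii), the map $D_i\to D_t\to C_t$ has the form
\[
g^*\rho_i\oplus\bigoplus_{u=i+1}^t\chi'_u\otimes1_{\Lambda'_u}.
\]
Here $g\colon Y_t\to Y_i$ is a map for which $g^*x_i$ is a positive multiple of $x_i$. Each $\chi'_u$ is a representation of $D_i$ of dimension $r_u-r_{u-1}$. Each $\Lambda'_u$ is a line bundle whose Chern class is a positive multiple of $x_u$.

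Thus the image of $a_{\eta_v^{\oplus R}}$ has finite spectrum. Its support is the sum of $R$ copies of $g^*\eta_v$, to which we give level $i$, and of copies of the $\Lambda'_u$, to which we give level $u$. By Proposition \ref{prop:system}(iv), there are at most $R(r_u-r_{u-1})/r_i$ copies of $\Lambda'_u$. So at most $Rr_u/r_i$ summands have level at most $u$.

The support of the image of $b$ is therefore a sum of external tensor products of line bundles over $Y_t^j$. For each $u$, at most $(Rr_u/r_i)^j\le N_u$ of these products have largest level $u$. On the other hand, the image of $(a-1/2)_+$ dominates half the projection onto
\[
\Xi=g^*\xi_1\boxtimes\dots\boxtimes g^*\xi_j .
\]
So $\Xi$ embeds in that sum.

Let $x_{u,v}$ be the class $x_u$ on the $v$-th copy of $Y_t$, and order the pairs $(u,v)$ lexicographically. A summand of largest level $u$ has a leading index of the form $(u,v)$. For $u>i$ this holds because $c_1(\Xi)$ involves only the classes $x_{i,v}$. For $u=i$ it holds because $c_1(\eta_v)-c_1(\xi_v)=\pm x_i$. This contradicts Lemma \ref{lem:euler}.
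\end{proof}

\begin{lemma}\label{lem:upper}
For every $j\ge1$ we have $\rc(A^{\otimes j})\le j\liminf_iN_i/r_i^j$.
\end{lemma}

\begin{proof}
Consider the product stratification of $D_i^{\otimes j}$. One of its pairs is $(j\dim Y_i,r_i^j)$. Every other pair involves at least one factor $(d,r)$ with $r\ge i(d+\dim Y_i)$. For such a pair, the dimension contributed by each of the $j$ factors is at most $1/i$ times the total matrix size. So (F3) gives
\[
\rc(D_i^{\otimes j})\le\max\Big\{\frac j{2i},\ \frac{j\dim Y_i}{2r_i^j}\Big\}.
\]
Now $\dim Y_i=2N_i+\dim Y_{i-1}\le2N_i+r_i/i$, and the claim follows from (F3).
\end{proof}

\section{Proofs of Theorems \ref{thm:char} and \ref{thm:finite}}

\begin{proof}[Proof of Theorem \ref{thm:char}]
The implication (ii)$\Rightarrow$(i) is trivial. The implication (i)$\Rightarrow$(iii) needs no comparison hypothesis: it is \cite[Propositions 2.7, 2.8, 2.10]{ER} together with \cite[Theorem 1.7]{EST}.

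Put $B=A\otimes\JS$. Then $A$ satisfies (iii) if and only if $B$ does, so (iv)$\Rightarrow$(iii). Now assume (iii). The algebra $B$ satisfies the UCT and has strict comparison. If $A$ has no trace, then $B$ is purely infinite. Otherwise $B$ has a faithful trace and is quasidiagonal by \cite{TWW}. So \cite[Theorem 1.3]{EST} applies to $B$. It gives (iv), and shows that $\sigma_{B,B}$ is asymptotically inner.

It remains to deduce (ii), which is clear if $A$ is a matrix algebra. Otherwise $R=A\otimes A$ is $\JS$-stable, by (F1) or (F2). Put $\mathcal D=\JS\otimes\JS\cong\JS$, and write $\approx$ for asymptotic unitary equivalence. Any two unital homomorphisms $\JS\to\JS\otimes\mathcal D$ are asymptotically unitarily equivalent \cite[Theorem 2.2]{DW}. Apply this to an isomorphism and the first factor embedding, and use $R\cong R\otimes\JS$. We obtain an isomorphism $\Phi\colon R\to R\otimes\mathcal D$ with $\Phi\approx\iota$, where $\iota(x)=x\otimes1$.

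Under $B\otimes B\cong R\otimes\mathcal D$, the flip of $B$ becomes $\sigma_{A,A}\otimes\sigma_{\JS,\JS}$. Hence
\[
\Phi\circ\sigma_{A,A}\approx\iota\circ\sigma_{A,A}=(\sigma_{A,A}\otimes\sigma_{\JS,\JS})\circ\iota\approx\iota\approx\Phi .
\]
Composing with $\Phi^{-1}$ gives $\sigma_{A,A}\approx\id_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $A$ be any algebra from Proposition \ref{prop:system}. It is nuclear and satisfies the UCT. It is infinite-dimensional, because all irreducible representations of $D_i$ have dimension at least $i$. By Proposition \ref{prop:system}(i) and the uniqueness of $\mathcal E_{n,1,m}$, we have $A\otimes\JS\cong B$. Each $A^{\otimes j}$ is simple and has a unique trace.

(a) Put $c_i=\min\{c,i\}$ and $f_i(r)=\lceil c_ir\rceil$. Lemma \ref{lem:upper} gives $\rc(A)\le c$. Since $r_i\ge i^2$, it also gives $\rc(A\otimes A)=0$. So $A\otimes A$ has strict comparison and is $\JS$-stable, whence $A\otimes A\cong B\otimes B$. The flip is asymptotically inner by Theorem \ref{thm:char}.

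For large $i$, put $R=\lfloor c_ir_i\rfloor\ge1$. For $u\ge i$ we have $Rr_u/r_i\le c_ur_u\le N_u$. So Lemma \ref{lem:lower} gives $a_\theta\not\precsim a_{L_i^{\oplus R}}$. But
\[
d_\tau(a_{L_i^{\oplus R}})-d_\tau(a_\theta)=\frac{R-1}{r_i}\,d_\tau(h_i)\longrightarrow c\qquad(i\to\infty).
\]
Hence $\rc(A)\ge c$.

(b) Put $f_i(r)=r^{\min\{s,i\}}$. If $j>s$, then $\rc(A^{\otimes j})=0$ by Lemma \ref{lem:upper}, so $A^{\otimes j}$ is $\JS$-stable.

If $j\le s$, take $i\ge\max\{j,2\}$. Then $(2r_u/r_i)^j\le r_u^j\le N_u$ for all $u\ge i$. Lemma \ref{lem:lower} with $R=2$ shows that
\[
a=a_\theta^{\otimes j}\not\precsim b=(a_{L_i\oplus L_i})^{\otimes j},
\]
although $d_{\tau^{\otimes j}}(b)=2^jd_{\tau^{\otimes j}}(a)>0$. So $A^{\otimes j}$ fails strict comparison and is not $\JS$-stable.

The algebra $A^{\otimes j}\otimes\JS\cong B^{\otimes j}$ has approximately inner flip, since $B$ does. So $A^{\otimes j}$ satisfies condition (iii) of the introduction. If $2j>s$, its tensor square is $\JS$-stable, and Theorem \ref{thm:char} shows that its flip is approximately inner.

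If $2j\le s$, take $i\ge2j$ and apply Lemma \ref{lem:lower} with $2j$ factors and $R=1$. It gives
\[
a_\theta^{\otimes j}\otimes a_{L_i}^{\otimes j}\not\precsim a_{L_i}^{\otimes j}\otimes a_\theta^{\otimes j}.
\]
The flip of $A^{\otimes j}$ interchanges the Cuntz classes of these two elements. Approximately inner automorphisms fix all Cuntz classes, so this flip is not approximately inner.
\end{proof}

\section{Proof of Theorem \ref{thm:infinite}}\label{sec:infinite}

Choose a nonempty, second countable, locally compact Hausdorff space $\Omega_0$ with $K_*(C_0(\Omega_0))\cong K_*(B)$; see \cite[Section 23.10]{Bl}. If $B=\mathcal O_\infty$, take a point.

Put $N_0=1$ and $N_j=(2j)^j$ for $j\ge1$. Let $\Delta_j$ be the compact convex set of density matrices in $M_{N_j+1}$. It contains the space $P_j\cong\C P^{N_j}$ of rank one projections.

Consider the alphabet with letters $j^+$ and $j^-$ for $j\ge1$, and put $\ell(j^\pm)=j$. There are at most $N_j$ words of length less than $j$, including the empty word, in the letters $e$ with $\ell(e)<j$.

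Let $I$ be the set of pairs $(w,j)$, where $w$ is a possibly empty word and $j\ge0$. The \emph{height} of $(w,j)$ is $|w|+j$. Put
\[
\Omega=\Omega_0\times\prod_{(w,j)\in I}\Delta_j,\qquad D=C_0(\Omega).
\]
Then $D$ is homotopy equivalent to $C_0(\Omega_0)$. We denote the coordinate functions by $q_{w,j}$, and abbreviate $q_{\emptyset,j}$ to $q_j$.

Choose a sequence $(z_j)_{j\ge1}$ in $\Omega$ of which every point is a cluster point. For $e=j^\pm$, define $\lambda_e\colon\Omega\to\Omega$ as follows. The $\Omega_0$-coordinate of $\lambda_e(z)$ is that of $z_j$, and
\begin{equation}\label{eq:lambda}
q_{w,i}(\lambda_e(z))=\begin{cases}q_{w,i}(z_j),&|w|+i<j,\\ q_{ew,i}(z),&|w|+i\ge j.\end{cases}
\end{equation}
Every coordinate is constant on the ranges of $\lambda_{j^\pm}$ once $j$ is large. Hence:
\begin{itemize}
\item[$(*)$] For each $z\in\Omega$ there is a sequence of indices $j\to\infty$ along which the sets $\lambda_{j^+}(\Omega)\cup\lambda_{j^-}(\Omega)$ are eventually contained in any given neighbourhood of $z$.
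\end{itemize}

For each $j\ge1$, the open sets
\[
U_{j^+}=\{\|q_j\|>1/2\},\qquad U_{j^-}=\{\|q_j\|<1\}
\]
cover $\Omega$. Let $L_{j^+}$ be the line bundle over $U_{j^+}$ given by the eigenspace of the largest eigenvalue of $q_j$. Let $L_{j^-}$ be the trivial line bundle over $U_{j^-}$. Let $\cH_e$ be the Hilbert $D$-module of $C_0$-sections of $L_e$ over $U_e$, with the left action $d\cdot\xi=(d\circ\lambda_e)\xi$. Then $\cH=\bigoplus_e\cH_e$ is full and countably generated, and its left action is injective and nondegenerate.

Let $\cT$ be the Toeplitz--Pimsner algebra of $\cH$. It acts on the Fock module $\mathcal F=\bigoplus_{t\ge0}\cH^{\otimes t}$, and it is generated by $D$ and the creation operators $T_\xi$. It is separable and nuclear \cite[Theorem 7.2]{Ka}, and the inclusion $D\to\cT$ is a KK-equivalence \cite[Theorem 4.4]{Pi}. So $\cT$ satisfies the UCT and has the K-theory of $B$. The subalgebra $D$ contains an approximate unit of $\cT$.

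\begin{lemma}\label{lem:simple}
The algebra $\cT$ is simple and has no nonzero densely defined lower semicontinuous trace.
\end{lemma}

\begin{proof}
Let $f\in C_c(\Omega)$ with $0\le f\le1$. For each $j$, a partition of unity gives finitely many elements $\xi_{j,v}$, each in $\cH_{j^+}$ or $\cH_{j^-}$, with $\sum_v\langle\xi_{j,v},\xi_{j,v}\rangle=f$. Define completely positive contractions $\Phi_j\colon\cT\to\cT$ by
\[
\Phi_j(x)=\sum_vT_{\xi_{j,v}}^*xT_{\xi_{j,v}} .
\]

Let $P\colon\cT\to D$ be the compression to $\cH^{\otimes0}$. The algebra $\cT$ is the closed span of $D$ and of monomials $T_\mu T_\nu^*$, where $\mu$ and $\nu$ are elementary tensors of elements of the modules $\cH_e$, not both of length zero. Such a monomial is killed by $P$, and it is killed by $\Phi_j$ for all large $j$. So $\Phi_j(x)-\Phi_j(P(x))\to0$ for all $x\in\cT$. For $d\in D$ and $\xi\in\cH_e$ we have $T_\xi^*dT_\xi=(d\circ\lambda_e)\langle\xi,\xi\rangle$. Hence, along a sequence as in $(*)$,
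\[
\Phi_j(x)\longrightarrow P(x)(z)\,f .
\]

Let $J$ be a nonzero ideal, and let $y\in J$ be positive and nonzero. There is a homogeneous $\mu\in\mathcal F$ with $\langle\mu,y\mu\rangle\ne0$. So $x=T_\mu^*yT_\mu\in J$ satisfies $P(x)\ne0$. Choosing $z$ with $P(x)(z)\ne0$, we get $f\in J$. As $f$ was arbitrary, $D\subseteq J$, and so $J=\cT$.

Suppose that $\tau$ is a nonzero densely defined lower semicontinuous trace. Take $f$ equal to $1$ on a nonempty open set $U$. Then $0<\tau(f)<\infty$, because $\cT$ is simple and $f$ lies in its Pedersen ideal. Put
\[
y_j=\sum_vT_{\xi_{j,v}}T_{\xi_{j,v}}^* .
\]
These elements are mutually orthogonal, and $\tau(y_j)=\tau(f)$. They are contractions: since $L_e$ is a line bundle, the rank one operator on $\cH_e$ given by $\xi\in\cH_e$ is multiplication by $\langle\xi,\xi\rangle$. By $(*)$, there are infinitely many $j$ with $\lambda_{j^\pm}(\Omega)\subseteq U$, and these satisfy $fy_j=y_j$. So $f$ dominates every finite sum of these $y_j$. This contradicts $0<\tau(f)<\infty$.
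\end{proof}

Fix $z_0\in\Omega_0$ and a positive function $g\in C_0(\Omega_0)$ with $g(z_0)=1$. Put $a=g\,q_0\in M_2(D)_+$.

\begin{lemma}\label{lem:notpi}
The element $a$ is not Cuntz below the unit of the multiplier algebra of $\cT$.
\end{lemma}

\begin{proof}
Let $Y=\{z_0\}\times\prod_{(w,j)\in I}P_j\subseteq\Omega$. For $\alpha\in I$, let $H_\alpha$ be the tautological line bundle of the coordinate $\alpha$ over $Y$. We first describe the module $\mathcal F_Y=\mathcal F\otimes_DC(Y)$, on which $\cT$ and its multipliers act.

For a nonempty word $w=e_1\cdots e_t$, the summand $\cH_{e_t}\otimes\dots\otimes\cH_{e_1}$ of $\mathcal F$ is the module of $C_0$-sections of
\[
L_{e_1}\otimes\lambda_{e_1}^*L_{e_2}\otimes\dots\otimes(\lambda_{e_{t-1}}\circ\dots\circ\lambda_{e_1})^*L_{e_t}
\]
over the open set where all the factors are defined. The $u$-th factor and its domain depend only on the function $q_{\ell(e_u)}\circ\lambda_{e_{u-1}}\circ\dots\circ\lambda_{e_1}$.

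Call $u$ a \emph{record} of $w$ if $\ell(e_u)+u>\ell(e_{u'})+u'$ for all $u'<u$. In particular, $1$ is a record. By \eqref{eq:lambda}, the function above is constant if $u$ is not a record. If $u$ is a record, it is the coordinate function with index
\[
\alpha_u=(e_1\cdots e_{u-1},\ \ell(e_u)).
\]

All the coordinates $q_\alpha$ have norm one on $Y$. So the restriction of the summand to $Y$ is either zero or a line bundle $\Lambda_w$ over all of $Y$. In the second case we call $w$ \emph{present}. Then the letter at each record has the sign $+$, and
\[
\Lambda_w\cong\bigotimes_{u\text{ a record}}H_{\alpha_u}.
\]
The empty word is also present, and $\Lambda_\emptyset$ is trivial. Thus $\mathcal F_Y$ is the direct sum of the section modules of the $\Lambda_w$, over all present words.

The heights $\ell(e_u)+u-1$ of the indices $\alpha_u$ are positive, and they increase strictly along the records. Let $u$ be the last record of a nonempty present word. For $u'>u$ we have $\ell(e_{u'})+u'\le\ell(e_u)+u$. So the suffix $e_{u+1}\cdots e_t$ has length less than $\ell(e_u)$, and its letters satisfy $\ell(e_{u'})<\ell(e_u)$. The index $\alpha_u$ determines $e_1\cdots e_u$. Hence a given index $(w',j)$ belongs to the last record of at most $N_j$ present words.

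Now suppose that $a\precsim1$. Then there is a $1\times2$ matrix $x$ of multipliers with $\|x^*x-a\|<1$. On the summand $C(Y)^2$ of $\mathcal F_Y^2$ belonging to the empty word, $a$ acts as the projection onto $\Xi=H_{(\emptyset,0)}$. So $x$ restricts to a module map from the sections of $\Xi$ to $\mathcal F_Y$ which is bounded below. The sections of $\Xi$ form a finitely generated module, so this map remains bounded below after projecting onto finitely many summands. Thus $\Xi$ embeds in $\bigoplus_{w\in W}\Lambda_w$ for a finite set $W$ of present words.

Restrict this embedding to the product of the finitely many projective spaces involved, and order their indices in a way which refines the height. Put $x_\alpha=c_1(H_\alpha)$, so that $x_{(w,j)}^{N_j}\ne0$. In the language of Lemma \ref{lem:euler}, the leading index of $\Lambda_\emptyset$ is $(\emptyset,0)$. The leading index of any other $\Lambda_w$ is the index of the last record of $w$. By the count above, that lemma gives a contradiction.
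\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
A simple, exact, stable \cstar-algebra without nonzero densely defined lower semicontinuous traces contains an infinite projection \cite{BC,BH,Ha,Ki}. By Lemma \ref{lem:simple}, this applies to $\cT\otimes\mathbb K$. So every element of $K_0(\cT)$ is the class of a nonzero projection \cite{Cu}. Choose a nonzero projection $p\in\cT\otimes\mathbb K$ whose class corresponds to $[1_B]$, and put $A=p(\cT\otimes\mathbb K)p$.

Then $A$ is unital, simple, separable, nuclear and traceless, and it satisfies the UCT. By (F1) and the Kirchberg--Phillips theorem \cite[Theorem 8.4.1]{R1}, we have $A\otimes\JS\cong B$. By (F1) again, $A\otimes A$ is $\JS$-stable, so $A\otimes A\cong B\otimes B$. If $A$ were purely infinite, then $\cT\otimes\mathbb K$ would be too. Then $a$ would be Cuntz below every nonzero positive element of $\cT$, contrary to Lemma \ref{lem:notpi}.

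If $B=\mathcal O_\infty$, then $\cT$ is unital and its unit generates $K_0(\cT)\cong\Z$. So we may take $A=\cT$. An infinite unit in a simple algebra is properly infinite, and would give $a\precsim1$. Hence $\cT$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The algebra $B$ satisfies condition (iii) of the introduction. If it has no trace, it is a Kirchberg algebra, and we take $A$ from Theorem \ref{thm:infinite}. This algebra has asymptotically inner flip by Theorem \ref{thm:char}. It fails strict comparison because it is traceless and not purely infinite.

If $B$ has a trace, then $[1_B]$ has infinite order. So $(K_0(B),[1_B])\cong(\Q_n,1)$ for some $n$. This group is divisible by every prime dividing $m$, so $m\mid n$ and $B\cong\mathcal E_{n,1,m}$. Take the algebras $A$ from Theorem \ref{thm:finite}(a).

A unital algebra which is Morita equivalent to $A$ is a corner $p(A\otimes\mathbb K)p$. Its radius of comparison is $\rc(A)/\tau(p)$, and $\tau(p)$ is rational because $K_0(A)\cong\Q_n$. So finite values of $c$ with irrational ratio give algebras which are not Morita equivalent. This way of separating algebras is that of \cite{To3}.

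Finally, a strongly self-absorbing algebra $B$ has approximately inner flip and satisfies $B\otimes B\cong B$ \cite{TW}, and it is $\JS$-stable \cite{Wi}. So the first part applies to it when it satisfies the UCT.
\end{proof}

\end{document}
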